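# A direct proof of the Aslanyan–Daw theorem on unlikely intersections in Shimura varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the Mordell–Lang conjecture for Shimura varieties, Aslanyan and Daw proved that a subvariety has only finitely many maximal $\Sigma$-atypical subvarieties. Their proof rests on the geometric Zilber–Pink theorem, and hence on Ax–Schanuel. We give a short proof that quotes neither. Apart from the Mordell–Lang hypothesis, it uses only classical facts about Shimura varieties and monodromy. The idea is to lift an infinite sequence of such subvarieties to the standard principal bundle, and to consider the field of rational functions that are constant on almost all of the lifts.

## 1. Introduction

Varieties are complex, and subvarieties are closed and irreducible. "Almost all" means "all but finitely many".

Let $S=\Gamma\backslash X$ be a connected component of a Shimura variety with group $G$, and let $\pi:X\to S$ be the quotient map. Let $X_H\subseteq X$ be a connected component of a Shimura subdatum with group $H$. A decomposition $H^{\rm ad}=H_1\times H_2$ over $\mathbb Q$, with trivial factors allowed, gives a *splitting* $X_H=X_1\times X_2$. The sets $\{a\}\times X_2$ are called *pre-weakly special*, and their images are the *weakly special* subvarieties of $S$.

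For a subvariety $W\subseteq S$, let $\langle W\rangle$ be the smallest weakly special subvariety containing it, and put
$$\delta(W)=\dim\langle W\rangle-\dim W .$$
A subvariety $W$ of a closed set $V\subseteq S$ is *weakly optimal* in $V$ if $\delta(Y)>\delta(W)$ for all subvarieties $Y$ with $W\subsetneq Y\subseteq V$. For irreducible $V$, it is *(weakly) atypical* if it is a component of $V\cap Z$, where $Z$ is (weakly) special and $\dim W>\dim V+\dim Z-\dim S$.

The *generalised Hecke orbit* of $h\in X$ is the $\Gamma$-stable set
$$\mathcal H(h)=X\cap\{\varphi\circ h:\varphi\in\operatorname{Hom}_{\mathbb Q}(\operatorname{MT}(h),G)\},$$
where MT denotes the Mumford–Tate group. If $h$ is special, so is every point of $\mathcal H(h)$. A *structure of finite rank* is a union $\Sigma$ of sets $\pi(\mathcal H(h))$ in which only finitely many of the points $h$ are non-special. A weakly atypical $W$ is *$\Sigma$-atypical* if $\langle W\rangle$ meets $\Sigma$.

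The *Mordell–Lang conjecture* says that the Zariski closure of any subset of a structure of finite rank is a finite union of weakly special subvarieties.

**Theorem 1.** *Assume the Mordell–Lang conjecture for the Shimura varieties $\Gamma_1\backslash X_1$ arising from splittings. Let $V\subseteq S$ be a subvariety and $\Sigma\subseteq S$ a structure of finite rank. Then $V$ has only finitely many weakly optimal subvarieties $W$ such that $\langle W\rangle$ meets $\Sigma$.*

This gives all the main results of [AD], namely Theorems 4.3, 4.4, 1.2 and 1.3 there.

**Corollary 2** (Aslanyan–Daw). *Let $V$ and $\Sigma$ be as above.*

*(a) Assume the Mordell–Lang conjecture. Then $V$ has only finitely many maximal $\Sigma$-atypical subvarieties. Every $\Sigma$-atypical subvariety of $V$ lies in one of finitely many proper weakly special subvarieties of $S$ that meet $\Sigma$.*

*(b) If $S$ is of abelian type, the conclusions of (a) hold unconditionally.*

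*(c) For any $S$, unconditionally, $V$ has only finitely many maximal atypical subvarieties $W$ with $\langle W\rangle$ special.*

### Previous proofs

Aslanyan [As] treated products of modular curves and semiabelian varieties. The general proof in [AD] starts from the geometric Zilber–Pink theorem, which says that weakly optimal subvarieties come from finitely many splittings. It obtains the second assertion of (a), and then the first by a further argument from [As]. Barroero and Dill [BaD] extended the result to larger orbits, in a categorical setting where geometric Zilber–Pink is an axiom.

Most of the work thus lies in geometric Zilber–Pink. Daw and Ren [DR, Proposition 6.3] deduce it from the Ax–Schanuel theorem of Mok, Pila and Tsimerman [MPT], using o-minimality. Binyamini and Daw [BiD] deduce it from the same theorem using differential-algebraic estimates. Baldi and Urbanik [BU] avoid o-minimality. They start from the Ax–Schanuel theorem of Blázquez-Sanz, Casale, Freitag and Nagloo [BCFN], prove a version of it in families, and then deduce geometric Zilber–Pink. Each route needs a transcendence theorem, followed by a second argument to make that theorem uniform.

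### What is new

The contribution of this paper is the proof. Section 3 replaces both stages by one construction, applied to a whole sequence of subvarieties at once. Uniformity comes from the fact that a subfield of a finitely generated field extension is finitely generated. Section 4 then obtains finiteness from a single application of Mordell–Lang.

The proof of Theorem 1 invokes no Ax–Schanuel theorem, no o-minimality, no multiplicity estimate and no result of [AD]. It involves no induction on $S$. Parts (b) and (c) use the same arithmetic theorems as [AD]. Such input cannot be avoided, since the case $\delta(W)=0$ of the conclusion of Theorem 1 implies Mordell–Lang for $S$.

Two ideas are borrowed. Parametrising the problem in the principal bundle follows [BiD] and [BU]. Obtaining a Lie algebra from the image of the connection form is the mechanism of [BCFN], in the tradition of Ax [Ax]. We prove what we need of both.

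## 2. Classical tools

In this section $G$ is adjoint and $\Gamma$ is a neat arithmetic subgroup, so $\pi$ is a covering. Let $\check X\supseteq X$ be the compact dual. Gothic letters denote complex Lie algebras. For $u\in\mathfrak g$, we write $u\cdot x\in T_x\check X$ for the infinitesimal action.

For a subdatum as above, a connected normal $\mathbb Q$-subgroup $N$ of $H^{\rm der}$ defines a splitting, with $H_2$ the image of $N$. Every splitting arises in this way. The sets $\{a\}\times X_2$ are the orbits $N(\mathbb R)^+x$ with $x\in X_H$. Such an orbit is open in $N(\mathbb C)x$, so its tangent space at $x$ is $\mathfrak n\cdot x$.

**(F1) The standard principal bundle** [Mi, Chapter III, §3]. The quotient $P=\Gamma\backslash(X\times G(\mathbb C))$, for the diagonal left action, is an algebraic variety on which the following two maps and $\mathfrak g$-valued one-form are algebraic:
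$$p[x,g]=\pi(x)\in S,\qquad \beta[x,g]=g^{-1}x\in\check X,\qquad \Omega=g^{-1}dg .$$

**(F2) Generic triviality** [No, Lemma 1.5]. A dominant morphism of smooth connected varieties is a topological fibre bundle over a dense Zariski open subset of the target. The induced map of fundamental groups has image of finite index.

**(F3) Monodromy** (Deligne, André, Moonen). Let $A$ be a smooth connected variety with a morphism to $S$, and let $Y$ be the Zariski closure of its image. Choose a lift $\xi:\tilde A\to X$ on the universal cover, with monodromy $\rho:\pi_1(A)\to\Gamma$. Let $M$ be the identity component of the Zariski closure of $\rho(\pi_1(A))$. Then there is a subdatum such that $\xi(\tilde A)\subseteq X_H$ and $M$ is a normal $\mathbb Q$-subgroup of $H^{\rm der}$. In particular, $M$ is semisimple. For every $x\in\xi(\tilde A)$,
$$\langle Y\rangle=\pi(M(\mathbb R)^+x),\qquad\text{and so}\qquad \dim\langle Y\rangle=\dim(\mathfrak m\cdot x).$$

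For $A$ the smooth locus of $Y$, see [An, Theorem 1], [Mo, 3.6–3.7] and [Ga, Theorem 8.1]. The general case follows from the finite index statement in (F2).

We also use a standard consequence of Noetherianity.

**Lemma 3.** *Let $(L_n)$ be an infinite sequence of Zariski-irreducible subsets of a variety. After passing to a subsequence, there is a subvariety $B$ containing every $L_n$ such that each nonempty Zariski open subset of $B$ meets $L_n$ for almost all $n$.*

*Proof.* Take a minimal closed set containing $L_n$ for infinitely many $n$, and keep those $n$. Minimality gives both irreducibility and the last assertion. ∎

We then call the sequence *generic* in $B$.

## 3. A sequence of weakly optimal subvarieties

**Proposition 4.** *Let $S$ be any Shimura variety, and let $(W_n)$ be an infinite sequence of weakly optimal subvarieties of a closed set $V\subseteq S$. After passing to a subsequence, there is a single splitting $X_H=X_1\times X_2$ and there are points $a_n\in X_1$ such that $\langle W_n\rangle=\pi(\{a_n\}\times X_2)$ for all $n$.*

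*Proof.* Splittings are the same for $G$ and $G^{\rm ad}$. Passing to a subgroup of finite index in $\Gamma$ replaces $S$ by a finite cover, and the covering map preserves $\delta$. We may replace $V$ by its preimage, and each $W_n$ by a subvariety mapping onto it. So we may assume that $G$ is adjoint and $\Gamma$ is neat. We may also assume that $e=\dim\langle W_n\rangle$ does not depend on $n$.

We shall realise the $W_n$ as the closures of the images of fibre components of a single fibre bundle. They will then all have the same monodromy.

**Step 1. Lifting the sequence.** Choose a pre-weakly special set $D_n$ with $\pi(D_n)=\langle W_n\rangle$. Choose a small connected complex submanifold $U_n\subseteq D_n$ that $\pi$ maps isomorphically onto an analytic open subset of the smooth locus of $W_n$.

We first place all the $U_n$ in one algebraic family. Let $R$ be the variety of tuples $r=(u_1,\dots,u_e,x)$, with $u_i\in\mathfrak g$ nilpotent and $x\in\check X$. The sets
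$$Z_r=\{\exp(t_1u_1)\cdots\exp(t_eu_e)\,x: t\in\mathbb C^e\}$$
have dimension at most $e$. They form a constructible family, because $\exp$ is polynomial on nilpotent elements.

Now $D_n$ is open in an orbit of a complex semisimple group, and the Lie algebra of that group is spanned by nilpotent elements. Choose $e$ of them that give a basis of the tangent space of $D_n$ at a point of $U_n$. By the inverse function theorem, after making $U_n$ smaller, we obtain $r_n\in R$ with $U_n\subseteq Z_{r_n}$. Put
$$L_n=\{([y,1],r_n):y\in U_n\}\subseteq P\times R .$$

By Lemma 3, we may assume that $(L_n)$ is generic in a subvariety $B\subseteq P\times R$. We write $p,\beta,\Omega$ also for the pullbacks to $B$, and $r:B\to R$ for the projection.

To *shrink* $B$ will mean to replace it by a dense Zariski open subset, discard the finitely many $L_n$ that miss this subset, and intersect the others with it. Each remaining $L_n$ is still a connected complex manifold of dimension $\dim W_n$, with $p(L_n)$ Zariski dense in $W_n$.

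The constructible conditions
$$p(b)\in V,\qquad \beta(b)\in Z_{r(b)}\tag{1}$$
hold on the Zariski dense set $\bigcup L_n$. After shrinking, $B$ is smooth and (1) holds for all $b\in B$.

**Step 2. The fibration.** Call a rational map on $B$ *invariant* if, for almost all $n$, it is constant on the part of $L_n$ where it is defined. The invariant rational functions form a field $k$ with $\mathbb C\subseteq k\subseteq\mathbb C(B)$. It is finitely generated over $\mathbb C$, so $k=\mathbb C(T)$ for a smooth connected affine variety $T$.

After shrinking $B$, the inclusion of $k$ defines a smooth dominant morphism $q:B\to T$ that is constant on each $L_n$. The affine coordinates of any invariant map belong to $k$. Therefore:

$(*)$ *Any invariant rational map becomes constant on the fibres of $q$ after shrinking $B$.*

The map $r$ is invariant. We need one more invariant map. Shrink $B$ so that $\Omega$ has constant rank on $\ker dq$. Then
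$$\kappa(b)=\Omega(\ker dq_b)\subseteq\mathfrak g$$
defines a morphism from $B$ to a Grassmannian.

To see that $\kappa$ is invariant, work locally on the fibre of $q$ containing $L_n$, and lift its map to $P$ to a map $(\xi,g)$ into $X\times G(\mathbb C)$. Since $\Omega=g^{-1}dg$, the map $g$ has constant rank. Its image is thus locally a submanifold $Q\subseteq G(\mathbb C)$, and
$$\kappa(b)=g(b)^{-1}\,T_{g(b)}Q$$
depends only on $g(b)$. But $g$ is locally constant on $L_n$, by the definition of $L_n$. As $L_n$ is connected, $\kappa$ is constant on it.

By $(*)$ and (F2), we may shrink $B$ and $T$ so that *$r$ and $\kappa$ are constant on the fibres of $q$, and $q$ is a topological fibre bundle.* Let $A_n$ be the connected component of a fibre of $q$ that contains $L_n$.

**Step 3. The Zariski closure of $p(A_n)$ is $W_n$.** Fix $n$, write $A=A_n$, and call this closure $Y$. By (1), $W_n\subseteq Y\subseteq V$. By weak optimality, it suffices to prove that $\delta(Y)\le\delta(W_n)$.

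Take $a\in\tilde A$ above a point $([x,1],r_n)$ of $L_n$, with $x\in U_n$. Lift $A\to P$ to
$$(\xi,g):\tilde A\to X\times G(\mathbb C),\qquad (\xi,g)(a)=(x,1).$$
Let $\rho$ and $M$ be as in (F3), and let $\mathfrak k\subseteq\mathfrak g$ be the constant value of $\kappa$ on $A$. We claim that
$$\mathfrak m\subseteq\mathfrak k.\tag{2}$$

The form $\Omega$ maps every tangent space of $A$ onto $\mathfrak k$. The Maurer–Cartan equation $d\Omega(v,w)=-[\Omega(v),\Omega(w)]$ therefore shows that $\mathfrak k$ is a Lie subalgebra. Let $K\subseteq G(\mathbb C)$ be the corresponding connected Lie subgroup, which need not be closed.

Since $g^{-1}dg$ takes values in $\mathfrak k$ and $g(a)=1$, the map $g$ takes values in $K$. Hence $\rho(\sigma)=g(\sigma a)\in K$ for all $\sigma\in\pi_1(A)$. So $M$ lies in the Zariski closure $\bar K$ of $K$.

We recall why $[\bar{\mathfrak k},\bar{\mathfrak k}]\subseteq\mathfrak k$, a fact due to Chevalley. The group $K$ preserves $\mathfrak k$, hence so does $\bar K$, and thus $[\bar{\mathfrak k},\mathfrak k]\subseteq\mathfrak k$. This means that $K$ acts trivially on $\bar{\mathfrak k}/\mathfrak k$. Hence so does $\bar K$, which is the assertion. As $M$ is semisimple, $\mathfrak m=[\mathfrak m,\mathfrak m]\subseteq\mathfrak k$, proving (2).

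Now let $I$ be the image of the linear map
$$(d\xi,d\beta):T_a\tilde A\to T_xX\oplus T_xX .$$
The map $\pi\circ\xi$ takes values in $Y$. By (1), $\beta$ maps $A$ into $Z_{r_n}$. Hence
$$\dim I\le\dim Y+e .$$

Differentiating $\beta=g^{-1}\xi$ at $a$ gives $d\xi(v)-d\beta(v)=\Omega(v)\cdot x$. So the subtraction map $I\to T_xX$ has image $\mathfrak k\cdot x$, which contains $\mathfrak m\cdot x$ by (2). Its kernel contains the pairs $(w,w)$ with $w\in T_xU_n$, which come from the vectors tangent to $L_n$. By (F3),
$$\dim I\ge\dim\langle Y\rangle+\dim W_n .$$
The two inequalities give $\delta(Y)\le e-\dim W_n=\delta(W_n)$, as required.

**Step 4. A common monodromy group.** Apply (F3) to $p:B\to S$. We obtain a lift $\xi_B:\tilde B\to X_H$, its monodromy $\rho_B$, and a group $M_B$ normal in $H^{\rm der}$. Put
$$\Pi=\ker(\pi_1(B)\to\pi_1(T)),$$
and let $N$ be the identity component of the Zariski closure of $\rho_B(\Pi)$. Then $N$ is a connected normal $\mathbb Q$-subgroup of $M_B$. It is therefore a product of almost simple $\mathbb Q$-factors of $H^{\rm der}$, and it defines a splitting $X_H=X_1\times X_2$.

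By the homotopy sequence of the fibre bundle $q$, the image of $\pi_1(A_n)$ in $\pi_1(B)$ is $\Pi$ for every $n$. Base points do not matter, since $\Pi$ is normal. Apply (F3) to $A_n$, using a lift $\tilde A_n\to\tilde B\to X_H$. By Step 3,
$$\langle W_n\rangle=\pi(N(\mathbb R)^+y_n)$$
for some $y_n\in X_H$. This orbit has the form $\{a_n\}\times X_2$. ∎

## 4. Proof of the theorem and the corollary

We return to arbitrary $G$ and $\Gamma$. To project a generalised Hecke orbit to $X_1$, we use the following variant of [RY1, Theorem 2.4].

**Lemma 5.** *Fix a splitting and a point $h\in X$, and put $J=\operatorname{MT}(h)$. The $\mathbb Q$-homomorphisms $\psi:J\to H_1$ with $\psi\circ h\in X_1$ have only finitely many different kernels.*

*Proof.* The reductive group $J_{\mathbb C}$ is generated by the $\operatorname{Aut}(\mathbb C)$-conjugates of the Hodge cocharacter of $h$. So there are such conjugates $\mu_1,\dots,\mu_m$, with repetitions allowed, for which $t\mapsto\mu_1(t_1)\cdots\mu_m(t_m)$ maps $\mathbb G_m^m$ onto $J_{\mathbb C}$.

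The representation $\operatorname{Ad}\circ\psi$ is defined over $\mathbb Q$, so every $\mu_i$ acts in it with weights in $\{-1,0,1\}$. Its matrix coefficients thus pull back to Laurent polynomials with exponents in $\{-1,0,1\}^m$. They therefore lie in a finite-dimensional subspace of $\mathbb C[J]$ that does not depend on $\psi$.

The spaces of matrix coefficients of non-isomorphic irreducible representations are linearly independent. So only finitely many irreducible representations of $J_{\mathbb C}$ occur as $\psi$ varies. Since $H_1$ is adjoint, $\ker\psi$ is the intersection of the kernels of some of them. ∎

*Proof of Theorem 1.* Suppose that $W_1,W_2,\dots$ are distinct weakly optimal subvarieties of $V$, and that each $\langle W_n\rangle$ meets $\Sigma$. We pass to subsequences freely. By Proposition 4, we may assume that $\langle W_n\rangle=\pi(\{a_n\}\times X_2)$ for a fixed splitting.

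Choose $b_n\in X_2$ with $\pi(a_n,b_n)\in\Sigma$. We may assume that the points $(a_n,b_n)$ are all special, or all of the form $\varphi_n\circ h$ for one $h$. In the first case, the $a_n$ are special.

In the second case, $\varphi_n$ maps $J=\operatorname{MT}(h)$ into $H$, because $h$ factors through the $\mathbb Q$-group $\varphi_n^{-1}(H)$. So $a_n=\psi_n\circ h$ for some $\psi_n:J\to H_1$. By Lemma 5, we may assume that the $\psi_n$ have the same kernel. They then factor through $\psi_1(J)=\operatorname{MT}(a_1)$, so every $a_n$ lies in the generalised Hecke orbit of $a_1$ in $X_1$.

For suitable congruence subgroups we have Shimura morphisms
$$S\xleftarrow{\ \iota\ }S_H=\Gamma_H\backslash X_H\xrightarrow{\ f\ }S_1=\Gamma_1\backslash X_1,$$
with $\iota$ finite. Let $z_n\in S_1$ be the image of $a_n$. Choose a subvariety $W_n'\subseteq f^{-1}(z_n)$ with $\iota(W_n')=W_n$. By Lemma 3, we may assume that $(W_n')$ is generic in a subvariety $Y'\subseteq S_H$. Put $Y=\iota(Y')$, so that $W_n\subseteq Y\subseteq V$.

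Let $E$ be the Zariski closure of $f(Y')$. The sequence $(z_n)$ is generic in $E$, so $E$ is weakly special by Mordell–Lang. Each component of $f^{-1}(E)$ is then weakly special of dimension $\dim E+\dim X_2$, and so is its image under $\iota$. Hence
$$\dim\langle Y\rangle\le\dim E+\dim X_2 .$$
For almost all $n$, the fibre of $Y'\to E$ over $z_n$ has the generic dimension $\dim Y-\dim E$. This fibre contains $W_n'$, so
$$\delta(Y)\le\dim X_2-(\dim Y-\dim E)\le\dim X_2-\dim W_n=\delta(W_n).$$
Weak optimality gives $W_n=Y$ for almost all $n$, a contradiction. ∎

*Proof of Corollary 2.* (a) Let $W$ be a maximal $\Sigma$-atypical subvariety, so that $\delta(W)<\dim S-\dim V$. Suppose that $W\subseteq Y\subseteq V$ and $\delta(Y)\le\delta(W)$. Let $C$ be a component of $V\cap\langle Y\rangle$ containing $Y$. Then
$$\dim C\ge\dim Y>\dim V+\dim\langle Y\rangle-\dim S,$$
and $\langle C\rangle=\langle Y\rangle\supseteq\langle W\rangle$ meets $\Sigma$. So $C$ is $\Sigma$-atypical, and maximality gives $W=Y=C$.

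Thus $W$ is weakly optimal, and by Theorem 1 there are only finitely many such $W$. Their closures $\langle W\rangle$ are proper, since $\dim\langle W\rangle=\dim W+\delta(W)<\dim S$. This gives the second assertion.

(b) Mordell–Lang was used once, in $S_1$, for points that are all special or all in one generalised Hecke orbit. The first case is the André–Oort theorem, which holds for every Shimura variety [PST]. The second is the generalised André–Pink–Zannier theorem, which holds in abelian type [RY2]. If $S$ is of abelian type then so is $S_1$, since this property passes to subdata, to adjoint data, and to factors of adjoint data (see [De, §2.3]).

(c) Let $\Sigma$ be the set of all special points. Then only André–Oort is used. A weakly special subvariety is special exactly when it contains a special point [Mo, Theorem 4.3]. So the $\Sigma$-atypical subvarieties are exactly the atypical subvarieties $W$ with $\langle W\rangle$ special. ∎

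**Remark 6.** Proposition 4 also reproves geometric Zilber–Pink. There are only countably many splittings. If no finite set of them accounted for all weakly optimal subvarieties of $V$, we could choose $W_n$ not arising from any of the first $n$. This would contradict the proposition.

**Remark 7.** The proof also applies to the larger hybrid orbits of [RY3] and [BaD], with the hybrid conjecture of [RY3] in place of Mordell–Lang. Lemma 5 is then unnecessary. Indeed, if $(a,b)$ lies in the hybrid orbit of a point then so does $a$, because $\operatorname{MT}(a)^{\rm ad}$ is a quotient of $\operatorname{MT}(a,b)^{\rm ad}$.

## References

[AD] V. Aslanyan, C. Daw, *A note on unlikely intersections in Shimura varieties*, J. Number Theory 260 (2024), 212–222; arXiv:2209.07967.

[An] Y. André, *Mumford–Tate groups of mixed Hodge structures and the theorem of the fixed part*, Compositio Math. 82 (1992), 1–24.

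[As] V. Aslanyan, *Some remarks on atypical intersections*, Proc. Amer. Math. Soc. 149 (2021), 4649–4660.

[Ax] J. Ax, *Some topics in differential algebraic geometry I: analytic subgroups of algebraic groups*, Amer. J. Math. 94 (1972), 1195–1204.

[BaD] F. Barroero, G. A. Dill, *Hecke orbits and the Mordell–Lang conjecture in distinguished categories*, arXiv:2401.11193.

[BCFN] D. Blázquez-Sanz, G. Casale, J. Freitag, J. Nagloo, *A differential approach to Ax–Schanuel, I*, arXiv:2102.03384.

[BiD] G. Binyamini, C. Daw, *Effective computations for weakly optimal subvarieties*, arXiv:2105.12760.

[BU] G. Baldi, D. Urbanik, *Effective atypical intersections and applications to orbit closures*, arXiv:2406.16628.

[De] P. Deligne, *Variétés de Shimura: interprétation modulaire, et techniques de construction de modèles canoniques*, Proc. Sympos. Pure Math. 33, Part 2 (1979), 247–289.

[DR] C. Daw, J. Ren, *Applications of the hyperbolic Ax–Schanuel conjecture*, Compositio Math. 154 (2018), 1843–1888.

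[Ga] Z. Gao, *Towards the André–Oort conjecture for mixed Shimura varieties: the Ax–Lindemann theorem and lower bounds for Galois orbits of special points*, J. reine angew. Math. 732 (2017), 85–146.

[Mi] J. S. Milne, *Canonical models of (mixed) Shimura varieties and automorphic vector bundles*, in Automorphic Forms, Shimura Varieties, and L-functions, Vol. I, Academic Press, 1990, 283–414.

[Mo] B. Moonen, *Linearity properties of Shimura varieties, I*, J. Algebraic Geom. 7 (1998), 539–567.

[MPT] N. Mok, J. Pila, J. Tsimerman, *Ax–Schanuel for Shimura varieties*, Ann. of Math. 189 (2019), 945–978.

[No] M. V. Nori, *Zariski's conjecture and related problems*, Ann. Sci. École Norm. Sup. (4) 16 (1983), 305–344.

[PST] J. Pila, A. Shankar, J. Tsimerman, *Canonical heights on Shimura varieties and the André–Oort conjecture*, with an appendix by H. Esnault and M. Groechenig, arXiv:2109.08788.

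[RY1] R. Richard, A. Yafaev, *Height functions on Hecke orbits and the generalised André–Pink–Zannier conjecture*, arXiv:2109.13718.

[RY2] R. Richard, A. Yafaev, *Generalised André–Pink–Zannier conjecture for Shimura varieties of abelian type*, arXiv:2111.11216.

[RY3] R. Richard, A. Yafaev, *A common generalisation of the André–Oort and André–Pink–Zannier conjectures*, arXiv:2401.03528.
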